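\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,bm}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbT}{{\partial\mathbb{D}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bmm}{{\bm m}}
\newcommand{\be}{{\bm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Perfect systems on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct perfect systems of positive measures for multiple orthogonality on the unit circle, in the original sense of M\'inguez and Van Assche and in the two-index sense of Kozhan and Vaktn\"as. For every number $r$ of measures we give a class, parametrized by an infinite product of discs, in which all indices are normal. The zeros of the type II polynomials stay in a fixed disc of radius less than one, and the Hermite--Pad\'e approximants converge on and outside the circle along every sequence of multi-indices of growing length.

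A second class is a multiplicative counterpart of Nikishin systems. All its even indices are normal, and for $r=2$ it contains pairs that are perfect. Up to rotation, these pairs are exactly the systems of two or more measures whose Szeg\H{o} recurrence has positive coefficients at every index.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on the unit circle $\bbT$ with infinite support. For every $n$ there is exactly one monic polynomial of degree $n$ orthogonal to $1,z,\ldots,z^{n-1}$ in $L^2(\mu)$. Its zeros lie in the open unit disc, and the Szeg\H{o} recurrence holds with coefficients of modulus less than one. These facts come from the positivity of the Toeplitz matrices of $\mu$; see~\cite{Simon}.

M\'inguez and Van Assche~\cite{MVA} distributed the orthogonality conditions among several measures $\mu_1,\ldots,\mu_r$. For $\bn\in\bbN^r$ they asked for a monic polynomial $\Phi_\bn$ of degree $n_1+\ldots+n_r$ with
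\begin{equation}\label{eq:MVA}
\int\Phi_\bn(z)z^{-k}\,d\mu_j(z)=0,\qquad 0\le k\le n_j-1,\quad 1\le j\le r.
\end{equation}
It is the common denominator of two-point Hermite--Pad\'e approximants to the Carath\'eodory functions of the measures. The index $\bn$ is \textit{normal} if $\Phi_\bn$ exists and is unique, and the system is \textit{perfect} if all indices are normal. None of the facts above is automatic any more.

On the real line the theory rests on a supply of perfect systems: Angelesco systems, AT systems, and the systems of Nikishin~\cite{Nik}, whose perfectness was proved by Fidalgo Prieto and L\'opez Lagomasino~\cite{FL}. On the circle such a supply has been missing. Apart from explicit examples, such as the Lebesgue measure paired with a Rogers--Szeg\H{o} weight in~\cite{CDO}, we know of no class of positive measures that has been shown to be perfect for~\eqref{eq:MVA}. The Szeg\H{o} recurrence in~\cite{CDO,KV2} is derived under normality assumptions.

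Kozhan and Vaktn\"as~\cite{KV1} replaced~\eqref{eq:MVA} by conditions involving half-integer powers, and showed that Angelesco and AT systems then become perfect. In that setting Kozhan~\cite{Koz} defined Nikishin systems on arcs and proved normality of the non-increasing indices whose components have equal parity. The paper~\cite{KV3} introduced a table of Laurent polynomials with two indices $(\bn;\bmm)$, see Definition~\ref{def:normal}. It contains~\eqref{eq:MVA} as the case $\bmm=\bm0$, and the even indices of~\cite{KV1,Koz} as the case $\bmm=\bn$. For Angelesco and AT systems, normality in this table is known near the diagonal $\bmm=\bn$ and is not expected in general~\cite{KV4}.

This paper gives classes of positive measures for which the whole table is normal. Such a class has to be sensitive to the fine decay of the moments. Indeed, if $r\ge2$ and all weights are trigonometric polynomials, then the moment matrix of $(n,\ldots,n)$ has a zero column for large $n$. Imperfect systems are therefore dense among smooth positive weights, even in $C^\infty$.

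Our first result holds for every $r$. Fix $0<q<1$ and distinct points $\zeta_1,\ldots,\zeta_r\in\bbT$, and prescribe the moments $c^{(j)}_k$ of $\mu_j$ by
\begin{equation}\label{eq:gauss}
c^{(j)}_0=1,\qquad c^{(j)}_{k+1}=\zeta_j\,q^{2k+1}e^{\delta_{j,k}}\,c^{(j)}_k,\qquad k\ge0 .
\end{equation}
There is $\eps>0$ such that \textit{every} choice of complex numbers with $|\delta_{j,k}|\le\eps$ gives a perfect system of positive measures (Section~\ref{ss:gaussnormal}). For these systems the zeros of all $\Phi_\bn$ lie in one disc of radius less than one. The Hermite--Pad\'e approximants converge geometrically on and outside the circle, however the degree is shared among the measures (Section~\ref{ss:gausszeros}).

Our second class involves no small parameter. In a Nikishin system the ratios of the weights are Cauchy transforms. We take the ratios to be totally positive symbols instead, and call the result a P\'olya system. For any $r$, all indices with even $n_j+m_j$ are normal, with no ordering of the components (Section~\ref{ss:even}). For $r=2$ we obtain pairs that are perfect, for instance $e^{t_1\cos\theta}d\theta$ and $e^{-t_2\cos\theta}d\theta$ with any $t_1,t_2>0$.

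In Section~\ref{ss:r2} we show that these pairs are singled out by the theory itself. The multiple Szeg\H{o} recurrence comes with numbers $\alpha\beta,\rho_1,\ldots,\rho_r$ whose sum is one; for one measure they are $|\alpha|^2$ and $1-|\alpha|^2$. For $r\ge2$ they are positive at all indices if and only if $r=2$ and the system is one of our pairs, up to rotation. On the real line, positivity of the recurrence coefficients is what leads to self-adjoint Jacobi matrices on trees~\cite{ADY}.

Both constructions have precedents in the Pad\'e table of a single power series. Arms and Edrei~\cite{AE} treated totally positive coefficients, and Lubinsky~\cite{Lub} treated coefficients that resemble $q^{k^2}$. Rogers--Szeg\H{o} weights serve as examples in~\cite{MVA,CDO}. We note the limits of our results. The class that is perfect for every $r$ is a neighbourhood of an explicit system, and we do not locate the zeros for P\'olya systems. We also do not address the questions on arcs raised in~\cite{Koz}.

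\section{Preliminaries}
\subsection{Notation}
\hfill\\

We write $\bbN=\{0,1,2,\ldots\}$ and $z=e^{i\theta}$ on $\bbT$. For $\bn\in\bbZ^r$ we put $|\bn|=n_1+\ldots+n_r$, and $\be_j$ is the $j$-th unit vector. All measures are finite, positive and nonzero, with moments
\[
c^{(j)}_k=\int z^k\,d\mu_j(z),\qquad c^{(j)}_{-k}=\overline{c^{(j)}_k}.
\]
A weight $w$ stands for the measure $w\,d\theta/2\pi$. The symbol $\|\cdot\|$ denotes the maximum norm of a vector and the induced norm of a matrix. Rows and columns of a minor are taken in their given order, and an empty determinant equals $1$.

\subsection{Basics of multiple orthogonal polynomials on the unit circle}
\hfill\\

An \textit{index} is a pair $(\bn;\bmm)\in\bbZ^r\times\bbZ^r$ with $d_j:=n_j+m_j\ge0$ for all $j$. We attach to it the number $N=d_1+\ldots+d_r$ and the integer intervals
\[
I_j=\{-m_j,\ldots,n_j-1\},\qquad I=\{-|\bmm|,\ldots,|\bn|-1\},
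\]
which have $d_j$ and $N$ elements.

\begin{definition}[\cite{KV3}]\label{def:normal}
An index is normal if there is a unique Laurent polynomial $\Phi_{\bn;\bmm}(z)=z^{|\bn|}+\sum_{l\in I}\phi_lz^l$ with
\begin{equation}\label{eq:orth}
\int\Phi_{\bn;\bmm}(z)z^{-k}\,d\mu_j(z)=0,\qquad k\in I_j,\quad 1\le j\le r.
\end{equation}
From now on, a system is called perfect if all indices $(\bn;\bmm)$ are normal.
\end{definition}

Thus $\Phi_\bn=\Phi_{\bn;\bm0}$, while $\Phi_{\bn;\bn}$ is the polynomial $\phi_{2\bn}$ of~\cite{KV1,Koz}. Normality means that
\[
\tau(\bn;\bmm):=\det\big(c^{(j)}_{l-k}\big)\ne0 .
\]
Here the columns are labelled by $l\in I$, and the rows by the pairs $(j,k)$ with $k\in I_j$, in lexicographic order. We write $\tau^\pm(\bn;\bmm)$ for the same determinant with columns $l\in I\pm1$. The substitution $k\mapsto-1-k$, $l\mapsto-1-l$ gives
\begin{equation}\label{eq:sym}
\overline{\tau(\bn;\bmm)}=(-1)^{\sum_{i<j}d_id_j}\,\tau(\bmm;\bn).
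\end{equation}

At a normal index there is also a unique $\Phi^*_{\bn;\bmm}=z^{-|\bmm|}+\sum_{l\in I+1}\phi^*_lz^l$ that satisfies~\eqref{eq:orth} for $k\in I_j+1$. Let $\alpha$ be the coefficient of $z^{-|\bmm|}$ in $\Phi_{\bn;\bmm}$, and $\beta$ the coefficient of $z^{|\bn|}$ in $\Phi^*_{\bn;\bmm}$. The following Szeg\H{o} recurrence is from~\cite{KV2,KV3}. We include the proof because we need the determinantal form of the coefficients.

\begin{lemma}\label{lem:szego}
For a perfect system and an index with $N\ge1$,
\[
\Phi_{\bn;\bmm}=\alpha\,\Phi^*_{\bn;\bmm}+\sum_{j:\,d_j\ge1}\rho_j\,z\,\Phi_{\bn-\be_j;\bmm},
\qquad \alpha\beta+\sum_{j:\,d_j\ge1}\rho_j=1,
\]
where
\begin{equation}\label{eq:coef}
\alpha\beta=\frac{\tau^+(\bn;\bmm)\,\tau^-(\bn;\bmm)}{\tau(\bn;\bmm)^2},\qquad
\rho_j=\rho_j(\bn;\bmm)=\frac{\tau(\bn+\be_j;\bmm)\,\tau(\bn-\be_j;\bmm)}{\tau(\bn;\bmm)^2}.
\end{equation}
\end{lemma}
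\begin{proof}
Cramer's rule gives $\alpha=(-1)^N\tau^+/\tau$ and $\beta=(-1)^N\tau^-/\tau$. It also gives
\[
h_j(\bn):=\int\Phi_{\bn;\bmm}\,z^{-n_j}\,d\mu_j=(-1)^{d_{j+1}+\ldots+d_r}\,\frac{\tau(\bn+\be_j;\bmm)}{\tau(\bn;\bmm)},
\]
so that $\rho_j=h_j(\bn)/h_j(\bn-\be_j)$. The Laurent polynomial
\[
z^{-1}(\Phi_{\bn;\bmm}-\alpha\Phi^*_{\bn;\bmm})-\sum_{j:\,d_j\ge1}\rho_j\Phi_{\bn-\be_j;\bmm}
\]
is a combination of the powers $z^l$, $l\in I$. It satisfies~\eqref{eq:orth} for $k<n_j-1$ term by term, and for $k=n_j-1$ by the choice of $\rho_j$. So it vanishes by normality. Its coefficient of $z^{|\bn|-1}$ gives the second identity.
\end{proof}

\subsection{Basics of total positivity}
\hfill\\

\begin{definition}\label{def:weight}
A P\'olya weight is a function $v(z)=E(z)E(1/z)$, where
\[
E(z)=Ce^{\gamma z}\prod_{i}\frac{1+a_iz}{1-b_iz}
\]
is not rational, $C>0$, $\gamma\ge0$, $0\le a_i\le1$, $0\le b_i<1$, and $\sum_i(a_i+b_i)<\infty$.
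\end{definition}

Examples are $e^{t\cos\theta}$ with $t>0$ and the Rogers--Szeg\H{o} weight
\begin{equation}\label{eq:theta}
\vartheta(z)=\sum_{k\in\bbZ}q^{k^2}z^k=\prod_{s\ge1}(1-q^{2s})(1+q^{2s-1}z)(1+q^{2s-1}/z).
\end{equation}
For a measure with moments $c_k$ let $T=(c_{l-k})_{k,l\in\bbZ}$ and $D_d(p)=\det(c_{p+l-k})_{k,l=1}^d$.

We use two classical theorems. By Fekete's criterion~\cite[Ch.~2]{Karlin}, all minors of a matrix are positive if those with consecutive rows and consecutive columns are. Edrei's theorem~\cite{Edrei} concerns a nonzero sequence $(c_k)_{k\in\bbZ}$ that is not a geometric progression. All minors of $(c_{l-k})$ are nonnegative if and only if $\sum c_kz^k$ converges in some annulus to
\begin{equation}\label{eq:edrei}
Cz^pe^{\gamma z+\gamma'/z}\prod_i\frac{(1+a_iz)(1+a_i'/z)}{(1-b_iz)(1-b_i'/z)},
\end{equation}
where $C>0$, $p\in\bbZ$, and the other parameters are nonnegative with a finite sum.

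\begin{lemma}\label{lem:edrei}
For a measure $\mu$ on $\bbT$ the following are equivalent:
\begin{enumerate}[(i)]
\item $D_d(p)>0$ for all $d\ge1$ and $p\in\bbZ$;
\item all minors of $T$ are positive;
\item $\mu$ is given by a P\'olya weight.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence of \textit{(i)} and \textit{(ii)} is Fekete's criterion.

Assume \textit{(ii)}. Then $c_{-k}=c_k$, and the sequence is not geometric since $D_2(0)>0$. Its sum $v$ has the form~\eqref{eq:edrei} and is invariant under $z\mapsto1/z$. Hence the annulus of convergence contains $\bbT$, the zeros and poles are paired by inversion, and a zero at $-1$ has even order. After these pairs are divided out, the symmetry forces $p=0$ and $\gamma=\gamma'$. So $v=E(z)E(1/z)$. If $E$ were rational, the moments $c_k$ would satisfy a linear recurrence for large $k$, and some minor would vanish.

Assume \textit{(iii)}, and let $e_k$ be the Taylor coefficients of $E$, with $e_k=0$ for $k<0$. The Toeplitz matrix of each factor of $E$ is triangular with nonnegative minors. By the Cauchy--Binet formula,
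\[
D_d(-p)=D_d(p)\ge E(0)^d\det(e_{p+l-k})_{k,l=1}^d,\qquad p\ge0 .
\]
By the same formula, the last determinant does not increase when factors with value $1$ at the origin are removed from $E$. Since $E$ is not rational, we may therefore replace it by one of
\[
e^{\gamma z},\qquad \prod_{i=1}^d(1-b_iz)^{-1},\qquad \prod_{i=1}^p(1+a_iz),
\]
with positive parameters. By the Jacobi--Trudi identity~\cite[Sect.~I.3]{Mac}, the determinant is then a positive multiple of $\gamma^{pd}$, $(b_1\cdots b_d)^p$ or $(a_1\cdots a_p)^d$, respectively.
\end{proof}

\subsection{Some determinants}
\hfill\\

The first lemma says that a Vandermonde matrix with geometrically spaced nodes is well conditioned after a diagonal scaling, uniformly in its size. Fix $0<q<1$, distinct $\zeta_1,\ldots,\zeta_r\in\bbT$, and $0<\sigma\le\frac12$. Put $\lambda=q^{2\sigma/r}$.

Let $y_1,\ldots,y_N$ be distinct numbers of the form $\zeta_jq^{-2k}$ with $k\in\bbZ$. We list them so that $Y_a=|y_a|$ is non-decreasing, and set $Y_{N+1}=Y_N$. For $1\le a\le N$ and $0\le i\le N$ define
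\begin{equation}\label{eq:scaling}
\Omega(t)=\prod_{b=1}^N\max(t,Y_b),\qquad
\omega_i=\frac{\Omega(Y_{i+1})}{Y_{i+1}^{\,i+\sigma}},\qquad
A_{a,i}=\frac{Y_a^\sigma}{\Omega(Y_a)}\;y_a^i\,\omega_i .
\end{equation}
Let $A$ be the square matrix formed by the columns $0\le i\le N-1$.

\begin{lemma}\label{lem:vand}
There is $K\ge1$, depending only on $q$, $\sigma$ and $\zeta_1,\ldots,\zeta_r$, such that $|A_{a,i}|\le K\lambda^{|a-1-i|}$ for all $a$ and $i$, and $\|A^{-1}\|\le K$.
\end{lemma}
\begin{proof}
At most $r$ nodes have the same modulus, and different moduli differ by a nonzero integer power of $q^2$. Therefore
\begin{equation}\label{eq:lac}
\pi(a,b):=\left(\frac{\min(Y_a,Y_b)}{\max(Y_a,Y_b)}\right)^{\sigma}\le q^{-2}\lambda^{|a-b|},\qquad 1\le a,b\le N+1 .
\end{equation}

We have $|A_{a,i}|=\psi_i(Y_a)/\psi_i(Y_{i+1})$ with $\psi_i(t)=t^{i+\sigma}/\Omega(t)$. The derivative of $\log\psi_i$ with respect to $\log t$ is $i+\sigma-\#\{b\le N:Y_b<t\}$. It is at least $\sigma$ for $t<Y_{i+1}$. If $i<N$, it is at most $\sigma-1\le-\sigma$ for $t>Y_{i+1}$. Hence $|A_{a,i}|\le\pi(a,i+1)$, which proves the first claim.

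The $(i,a)$ entry of the inverse of $(y_a^i)$ is the coefficient of $y^i$ in the Lagrange polynomial $\ell_a(y)=\prod_{b\ne a}(y-y_b)/(y_a-y_b)$. Let $\kappa$ be the minimum of $1$ and the distances between different $\zeta_j$. Put $t=Y_{i+1}$. Grouping the nodes by modulus, we get for $|y|=t$
\begin{align*}
\prod_{b\ne a}|y-y_b|&\le 2^r\prod_{s\ge1}(1+q^{2s})^{2r}\cdot\frac{\Omega(t)}{\max(t,Y_a)},\\
\prod_{b\ne a}|y_a-y_b|&\ge \kappa^r\prod_{s\ge1}(1-q^{2s})^{2r}\cdot\frac{\Omega(Y_a)}{Y_a}.
\end{align*}
Let $K_1$ be the ratio of the two constants. Cauchy's estimate on $|y|=t$ gives
\[
|(A^{-1})_{i,a}|\le\frac{\Omega(Y_a)}{\omega_iY_a^{\sigma}}\,t^{-i}\max_{|y|=t}|\ell_a(y)|
\le K_1\frac{Y_a}{\max(t,Y_a)}\Big(\frac{t}{Y_a}\Big)^{\sigma}\le K_1\pi(a,i+1).
\]
Summing over $a$ with~\eqref{eq:lac} proves the second claim.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $X$ and $X'$ be matrices with $d$ and $d'$ rows and with columns labelled by $\bbZ$. Suppose that all their maximal minors are positive. Let $J$ be an interval of $d+d'$ integers with smallest element $l_0$. Then
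\[
\sgn\det\begin{pmatrix}X_{k,l}\\(-1)^lX'_{k,l}\end{pmatrix}_{l\in J}=(-1)^{d'(d+l_0)+d'(d'-1)/2}.
\]
\end{lemma}
\begin{proof}
Use the Laplace expansion along the last $d'$ rows. The term in which these rows take the columns $S\subset J$ is a positive number times $(-1)^e$, where
\[
e=\sum_{i=d+1}^{d+d'}i+\sum_{l\in S}(l-l_0+1)+\sum_{l\in S}l .
\]
Modulo $2$ this does not depend on $S$ and equals the stated exponent.
\end{proof}

\section{Gaussian systems}
\subsection{Main definitions}
\hfill\\

Throughout this section $r\ge1$, $0<q<1$ and distinct $\zeta_1,\ldots,\zeta_r\in\bbT$ are fixed.

\begin{definition}
The class $\calG_\eps$ consists of the systems $(\mu_1,\ldots,\mu_r)$ whose moments satisfy~\eqref{eq:gauss} for some $\delta_{j,k}\in\bbC$ with $|\delta_{j,k}|\le\eps$.
\end{definition}

When all $\delta_{j,k}$ vanish, the weights are the wrapped Gaussians $\vartheta(\bar\zeta_jz)$, see~\eqref{eq:theta}. In general we write
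\[
c^{(j)}_p=q^{p^2}\zeta_j^p\,\chi^{(j)}_p,\qquad p\in\bbZ .
\]
By~\eqref{eq:gauss} and $c_{-p}=\overline{c_p}$, each ratio $\chi^{(j)}_{p+1}/\chi^{(j)}_p$ equals $e^\delta$ with $|\delta|\le\eps$. Hence $\chi^{(j)}_0=1$ and
\begin{equation}\label{eq:chi}
\big|\chi^{(j)}_p/\chi^{(j)}_{p'}-1\big|\le e^{\eps|p-p'|}-1,\qquad p,p'\in\bbZ .
\end{equation}
The entries of the moment matrix factor as
\begin{equation}\label{eq:factor}
c^{(j)}_{l-k}=q^{k^2}\zeta_j^{-k}\cdot q^{l^2}\,\big(\zeta_jq^{-2k}\big)^l\,\chi^{(j)}_{l-k}.
\end{equation}

\subsection{Gaussian systems: all indices are normal}\label{ss:gaussnormal}
\hfill\\

\begin{theorem}\label{thm:gauss}
For all sufficiently small $\eps>0$ the following hold.
\begin{enumerate}[(i)]
\item Every choice of $\delta_{j,k}\in\bbC$ with $|\delta_{j,k}|\le\eps$ defines, through~\eqref{eq:gauss}, a system of probability measures. Their weights are positive on $\bbT$ and analytic in $\bbC\setminus\{0\}$.
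\item Every system in $\calG_\eps$ is perfect.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{(i)} The series $w_j(z)=\sum_pc^{(j)}_pz^{-p}$ converges for $z\ne0$ and is real on $\bbT$. By~\eqref{eq:chi}, it differs there from $\vartheta(\bar\zeta_jz)$ by at most $\sum_pq^{p^2}(e^{\eps|p|}-1)$. This tends to $0$ with $\eps$, and $\vartheta>0$ on $\bbT$ by~\eqref{eq:theta}.

\textit{(ii)} Fix any $\sigma\in(0,\frac12]$ and an index with $N\ge1$. The $N$ numbers $\zeta_jq^{-2k}$ with $k\in I_j$ are distinct. List them as $y_1,\ldots,y_N$ as in Lemma~\ref{lem:vand}, and label the rows of the moment matrix accordingly. Label the columns by $i=l+|\bmm|$. We include the extra column $i=N$, which corresponds to $l=|\bn|$.

Multiply column $i$ by $q^{-l^2}\omega_i$. By~\eqref{eq:factor}, we can then multiply the rows by nonzero constants so that the entries become
\begin{equation}\label{eq:perturbed}
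A_{a,i}(1+\eta_{a,i}),\qquad 1+\eta_{a,i}=\frac{\chi^{(j)}_{i-|\bmm|-k}}{\chi^{(j)}_{a-1-|\bmm|-k}},\qquad y_a=\zeta_jq^{-2k}.
\end{equation}
By~\eqref{eq:chi}, $|\eta_{a,i}|\le e^{\eps|a-1-i|}-1$. Lemma~\ref{lem:vand} now gives, for every $a$,
\begin{equation}\label{eq:Delta}
\sum_{i=0}^N|A_{a,i}\eta_{a,i}|\le\Delta(\eps):=K\sum_{s\in\bbZ}\lambda^{|s|}\big(e^{\eps|s|}-1\big).
\end{equation}
The number $\Delta(\eps)$ does not depend on the index, and it tends to $0$ with $\eps$. Choose $\eps$ so that $K\Delta(\eps)\le\frac12$. Let $\widetilde A$ be the square matrix~\eqref{eq:perturbed} with $i\le N-1$. Then $\|A^{-1}\|\,\|\widetilde A-A\|\le\frac12$. So $\widetilde A$ is invertible, with
\begin{equation}\label{eq:inverse}
\|\widetilde A^{-1}\|\le2K,
\end{equation}
and $\tau(\bn;\bmm)\ne0$.
\end{proof}

\begin{remark}
The class $\calG_\eps$ contains the convolutions $\mu_j=\vartheta*\nu_j$ for a wide choice of probability measures $\nu_j$. If $\eps\le1$, one may take any $\nu_j$ with $\nu_j(\{\zeta_j\})\ge1-\eps/8$, or the Poisson measure of the point $t\zeta_j$ with $e^{-\eps}\le t<1$.
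\end{remark}

\subsection{Gaussian systems: zeros and convergence}\label{ss:gausszeros}
\hfill\\

We return to the polynomials $\Phi_\bn$ of~\eqref{eq:MVA}. Let $\Phi^0_\bn$ denote them when all $\delta_{j,k}$ vanish.

\begin{lemma}\label{lem:zeros}
For every $\bn\in\bbN^r$, all zeros of $\Phi^0_\bn$ lie in the disc $|z|\le q$.
\end{lemma}
\begin{proof}
To $\Phi(z)=\sum\phi_lz^l$ associate $P(y)=\sum\phi_lq^{l^2}y^l$. By~\eqref{eq:factor}, the polynomial associated with $\Phi^0_\bn$ is a constant multiple of
\[
\prod_{j=1}^r\prod_{k=0}^{n_j-1}(y-\zeta_jq^{-2k}).
\]
Multiplying $P$ by $y-\zeta_jq^{-2k}$ replaces $\Phi(z)$ by
\begin{equation}\label{eq:step}
q^{-1}z\,\Phi(q^{-2}z)-\zeta_jq^{-2k}\,\Phi(z).
\end{equation}

We may assume that $n_1=\max_jn_j$. The polynomial $\Phi^0_{(n_1,0,\ldots,0)}$ is a rotated Rogers--Szeg\H{o} polynomial, orthogonal for the moments $q^{k^2}\zeta_1^k$. All its zeros lie on the circle $|z|=q$; see~\cite{MGH} or~\cite[Sect.~1.6]{Simon}. Starting from it, add the remaining factors for $j=2,\ldots,r$, each time in increasing order of $k$. Just before the factor $(j,k)$ is added, the degree is $M\ge n_1+k>2k$.

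Suppose the current $\Phi$ has all its zeros in $|z|\le q$. If $\xi$ is one of them and $|z|>q$, then
\[
|q^{-2}z-\xi|^2-q^{-2}|z-\xi|^2=(q^{-2}-1)(q^{-2}|z|^2-|\xi|^2)\ge0 .
\]
So the first term of~\eqref{eq:step} has modulus greater than $q^{-M}|\Phi(z)|\ge q^{-2k}|\Phi(z)|$. Thus~\eqref{eq:step} has no zeros in $|z|>q$, and the induction continues.
\end{proof}

The Carath\'eodory functions and the numerators of their approximants are
\[
F_j(z)=\int\frac{u+z}{u-z}\,d\mu_j(u),\qquad
\Psi_{\bn,j}(z)=\int\frac{u+z}{u-z}\big(\Phi_\bn(u)-\Phi_\bn(z)\big)\,d\mu_j(u).
\]
The rational functions $-\Psi_{\bn,j}/\Phi_\bn$ are the type II Hermite--Pad\'e approximants of~\cite{MVA}. Below, $F_j$ is taken in $|z|>1$ and extended to $\bbT$ by continuity.

\begin{theorem}\label{thm:zeros}
Let $q<\varrho<1$. There are $\eps>0$ and $C>0$ such that the following hold for every system in $\calG_\eps$ and every $\bn\in\bbN^r$.
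\begin{enumerate}[(i)]
\item For $|z|\ge\varrho$ we have $C^{-1}\le|z^{-|\bn|}\Phi_\bn(z)|\le C$. In particular, all zeros of $\Phi_\bn$ lie in $|z|<\varrho$.
\item For $|z|\ge\varrho$ we have $|z^{-|\bn|}\Phi_\bn(z)-1|\le Cq^{2(|\bn|-\max_jn_j)}$.
\item For $|z|\ge1$ and $1\le j\le r$,
\[
\left|F_j(z)+\frac{\Psi_{\bn,j}(z)}{\Phi_\bn(z)}\right|\le C\Big(\frac{\varrho}{|z|}\Big)^{|\bn|}.
\]
In particular, $\re(\Psi_{\bn,j}/\Phi_\bn)$ tends to the weight of $\mu_j$ uniformly on $\bbT$ as $|\bn|\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\sigma\in(0,\frac12)$ so that $\varrho_0:=q^{1-2\sigma}<\varrho$. We use the proof of Theorem~\ref{thm:gauss} with this $\sigma$, with $\bmm=\bm0$ and with $N=|\bn|\ge1$. Write the coefficients of $\Phi_\bn=\sum_{i=0}^N\phi_iz^i$ as
\[
\phi_i=s_ix_i,\qquad s_i=q^{N^2-i^2}\,\omega_i/\omega_N .
\]
Then $x_N=1$, and~\eqref{eq:MVA} reads $\sum_{i=0}^NA_{a,i}(1+\eta_{a,i})x_i=0$ for all $a$.

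Let $x^0$ be the corresponding vector for $\Phi^0_\bn$. Lemma~\ref{lem:vand} gives $\|x^0\|\le K^2$. The vector $(x_i-x^0_i)_{i<N}$ is mapped by $\widetilde A$ to the vector with entries $-\sum_{i=0}^NA_{a,i}\eta_{a,i}x_i^0$. By~\eqref{eq:Delta} and~\eqref{eq:inverse},
\begin{equation}\label{eq:close}
\|x-x^0\|\le2K^3\Delta(\eps).
\end{equation}

Next we estimate $s_i$ for $i<N$. Write $Y_b=q^{-2k_b}$. Since $\bmm=\bm0$, we have $k_1=0$, $k_{b+1}-k_b\in\{0,1\}$ and $k_N=\max_jn_j-1$. So $k_b\le b-1$ and $k_N-k_{i+1}\le N-i$. By~\eqref{eq:scaling},
\begin{equation}\label{eq:si}
s_i=\Big(\frac{Y_N}{Y_{i+1}}\Big)^{\sigma}\prod_{b=i+1}^Nq^{2b-1}Y_b\le q^{2(N-\max_jn_j)}\,\varrho_0^{\,N-i}.
\end{equation}
Together with the bounds on $x^0$ and $x-x^0$, this proves \textit{(ii)} and the upper bound in \textit{(i)}.

The functions $u^N\Phi^0_\bn(1/u)$ form a locally bounded family in $|u|<1/\varrho_0$, again by~\eqref{eq:si}. They equal $1$ at $u=0$, and by Lemma~\ref{lem:zeros} they have no zeros in this disc. By the theorems of Montel and Hurwitz, there is $c>0$ such that $|z^{-N}\Phi^0_\bn(z)|\ge c$ for all $\bn$ and all $|z|\ge\varrho$. On the same set,~\eqref{eq:close} and~\eqref{eq:si} give
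\[
\big|z^{-N}\big(\Phi_\bn(z)-\Phi^0_\bn(z)\big)\big|\le2K^3\Delta(\eps)\,\frac{\varrho_0}{\varrho-\varrho_0}.
\]
This is at most $c/2$ for small $\eps$, which completes the proof of \textit{(i)}.

For \textit{(iii)}, let $w_j$ be the weight of $\mu_j$. It is analytic in $\bbC\setminus\{0\}$ and bounded on $|u|=\varrho$ uniformly over $\calG_\eps$. Moving the contour inwards, we get for $|z|>1$
\[
\Phi_\bn(z)F_j(z)+\Psi_{\bn,j}(z)=\frac1{2\pi i}\oint_{|u|=\varrho}\frac{u+z}{u-z}\,\Phi_\bn(u)\,w_j(u)\,\frac{du}{u}.
\]
By \textit{(i)}, the right-hand side is $O(\varrho^N)$ uniformly for $|z|\ge1$. Divide by $\Phi_\bn(z)$ and use \textit{(i)} once more. The last claim follows because $\re F_j=-w_j$ on $\bbT$.
\end{proof}

\section{P\'olya systems}
\subsection{Main definitions}
\hfill\\

A P\'olya system consists of two chains of weights, one concentrated near $z=1$ and the other near $z=-1$.

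\begin{definition}\label{def:polya}
Let $1\le s\le r$, and let $v_1,\ldots,v_r$ be P\'olya weights. The P\'olya system of type $(s,r-s)$ generated by them has the weights
\[
w_j(z)=\begin{cases}v_1(z)v_2(z)\cdots v_j(z),&1\le j\le s,\\
v_{s+1}(-z)v_{s+2}(-z)\cdots v_j(-z),&s<j\le r.\end{cases}
\]
A P\'olya pair is a system of type $(1,1)$, that is, a pair of weights $v_1(z)$ and $v_2(-z)$.
\end{definition}

For example, the weights $e^{t_j\cos\theta}$ with distinct nonzero real $t_j$ form a P\'olya system after reordering, provided that some $t_j$ is positive.

\subsection{P\'olya systems: even indices are normal}\label{ss:even}
\hfill\\

\begin{theorem}\label{thm:polya}
Consider a P\'olya system of type $(s,r-s)$.
\begin{enumerate}[(i)]
\item An index $(\bn;\bmm)$ is normal if $n_j+m_j$ is even for all $j\notin\{s,r\}$.
\item Adjoin the Lebesgue measure as $\mu_{r+1}$. Then $\bn\in\bbN^{r+1}$ is normal for~\eqref{eq:MVA} if $n_j$ is even for all $j\notin\{s,r,r+1\}$.
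\end{enumerate}
\end{theorem}
\begin{proof}
Let $T(v)$ be the doubly infinite moment matrix of a weight $v$. For P\'olya weights the moments decay exponentially and $T(vv')=T(v)T(v')$. So the infinite sums below converge absolutely. Let $U_j$ consist of the rows $k\in I_j$ of the identity matrix on $\bbZ$. For $j=s,s-1,\ldots,1$ define
\[
B_s=U_s,\qquad X_j=B_j\,T(v_j),\qquad B_{j-1}=\begin{pmatrix}U_{j-1}\\X_j\end{pmatrix}\quad(j\ge2).
\]
Then $X_1$ consists of the rows $k\in I_j$ of $T(w_j)$ for $j=1,\ldots,s$.

We claim that all maximal minors of each $X_j$ are positive. Suppose that the maximal minors of $B_j$ are nonnegative and not all zero; this holds for $j=s$. Then those of $X_j$ are positive, by the Cauchy--Binet formula and Lemma~\ref{lem:edrei}. Now take a maximal minor of $B_{j-1}$, with column set $S$. It vanishes unless $S\supset I_{j-1}$. In that case it equals the minor of $X_j$ with columns $S\setminus I_{j-1}$, multiplied by $(-1)^{d_{j-1}p}$, where $p$ counts the elements of $S$ to the left of the interval $I_{j-1}$. Since $d_{j-1}$ is even, this sign is $+1$. The claim follows by downward induction.

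The same construction with $v_{s+1},\ldots,v_r$ gives a matrix $X'$ with positive maximal minors. Replacing $z$ by $-z$ multiplies the entry $c_{l-k}$ by $(-1)^{l-k}$. So, up to the signs of some rows, the moment matrix is the matrix of Lemma~\ref{lem:laplace} with $X=X_1$ and $J=I$. This proves \textit{(i)}.

In \textit{(ii)} the rows of the Lebesgue measure are the first $n_{r+1}$ rows of the identity matrix. Expanding along them deletes the first $n_{r+1}$ columns. The remaining columns still form an interval, and Lemma~\ref{lem:laplace} applies again.
\end{proof}

In particular, every even multi-index is $\phi$-normal in the sense of~\cite{KV1,Koz}. Also, a P\'olya pair together with the Lebesgue measure gives three measures for which every $\bn\in\bbN^3$ is normal.

\subsection{The case $r=2$: all indices are normal, and a converse}\label{ss:r2}
\hfill\\

\begin{definition}
A system is positive if it is perfect and, at every index with $N\ge1$, the coefficients of Lemma~\ref{lem:szego} satisfy $\alpha\beta>0$ and $\rho_j>0$ for all $j$ with $d_j\ge1$.
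\end{definition}

These numbers then form a probability vector, and in particular $0<\alpha\beta<1$.

\begin{theorem}\label{thm:positive}
Let $r\ge2$. A system of $r$ measures on $\bbT$ is positive if and only if $r=2$ and its weights are
\[
w_1(z)=v_1(\bar\zeta z),\qquad w_2(z)=v_2(-\bar\zeta z)
\]
for some P\'olya weights $v_1,v_2$ and some $\zeta\in\bbT$. In particular, every P\'olya pair is perfect.
\end{theorem}
\begin{proof}
\textit{Sufficiency.} A common rotation by $\zeta$ preserves normality. It multiplies $\alpha$ by $\zeta^N$ and $\beta$ by $\zeta^{-N}$, and it leaves each $\rho_j$ unchanged. So let $\zeta=1$. The pair is perfect by Theorem~\ref{thm:polya}\textit{(i)}, whose parity condition is empty. Apply Lemma~\ref{lem:laplace} with $l_0=-m_1-m_2$. The rows of the second block contribute the additional sign $(-1)^e$, where $e=\sum_{k\in I_2}k=-m_2d_2+d_2(d_2-1)/2$. Altogether,
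\[
\sgn\tau(\bn;\bmm)=(-1)^{n_1(n_2+m_2)}.
\]
The exponent is affine in each $n_j$, so $\rho_j>0$ by~\eqref{eq:coef}. With $\bm1=(1,1)$ we have $\tau^\pm(\bn;\bmm)=\tau(\bn\pm\bm1;\bmm\mp\bm1)$. These two numbers have the same sign, so $\alpha\beta>0$.

\textit{Necessity.} Any two measures of a positive system form a positive pair, as one sees by setting $n_j=m_j=0$ for the others. We first consider a positive pair.

\textit{Step 1: each measure is a rotated P\'olya weight.} Take $d_1=d$ and $n_2=-m_2=p$, where $p\in\bbZ$ is arbitrary. Then $\tau=D_d(p)$ and $\tau^\pm=D_d(p\pm1)$, computed for $\mu_1$. For $d=1$, normality and $\alpha\beta>0$ say that $c_p\ne0$ and $c_{p+1}c_{p-1}/c_p^2>0$ for all $p$. Since $c_0>0$, it follows that $c_p=|c_p|\zeta_1^p$, where $\zeta_1=c_1/|c_1|$.

The numbers $|c_p|$ are the moments of a rotation of $\mu_1$. Let $\widetilde D_d(p)=\zeta_1^{-dp}D_d(p)$ be their determinants. Then $\widetilde D_0(p)=1$, $\widetilde D_1(p)>0$, and
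\[
\rho_1=\widetilde D_{d+1}(p)\,\widetilde D_{d-1}(p)/\widetilde D_d(p)^2>0 .
\]
By induction on $d$, all $\widetilde D_d(p)$ are positive. Lemma~\ref{lem:edrei} shows that $\mu_1$ has the weight $v_1(\bar\zeta_1z)$ with a P\'olya weight $v_1$. In the same way $\mu_2$ has the weight $v_2(\bar\zeta_2z)$.

Write $c^{(j)}_{p+1}/c^{(j)}_p=\zeta_jx^{(j)}_p$. The positive numbers $x^{(j)}_p$ decrease strictly in $p$, because the determinants of order two are positive. Moreover $x^{(j)}_{-1}=1/x^{(j)}_0$.

\textit{Step 2: a constraint on the arguments.} Put
\[
g(\bn;\bmm)=\frac{\tau(\bn+\be_1+\be_2;\bmm)\,\tau(\bn;\bmm)}{\tau(\bn+\be_1;\bmm)\,\tau(\bn+\be_2;\bmm)} .
\]
By~\eqref{eq:coef},
\[
\frac{g(\bn+\be_j;\bmm)}{g(\bn;\bmm)}=\frac{\rho_j(\bn+\be_1+\be_2;\bmm)}{\rho_j(\bn+\be_j;\bmm)}>0,\qquad j=1,2 .
\]
So $g(\bn;\bmm)$ has the same argument as $G(\bmm):=g(-\bmm;\bmm)$. The determinants in $G$ have order at most two, and they give
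\begin{equation}\label{eq:G}
G(\bmm)=\zeta_2\,x^{(2)}_{-m_1}-\zeta_1\,x^{(1)}_{-m_2}\ne0 .
\end{equation}
By~\eqref{eq:sym}, whenever $d_j\ge1$,
\[
\frac{\tau(\bn;\bmm+\be_j)\,\tau(\bn;\bmm-\be_j)}{\tau(\bn;\bmm)^2}=\overline{\rho_j(\bmm;\bn)}>0 .
\]
Apply this to each of the four factors of $g(\bn;\bmm)$, with $n_1$ and $n_2$ large. We obtain
\begin{equation}\label{eq:affine}
\frac{G(\bmm+\be_j)\,G(\bmm-\be_j)}{G(\bmm)^2}>0,\qquad \bmm\in\bbZ^2,\quad j=1,2 .
\end{equation}

\textit{Step 3: $\zeta_2=-\zeta_1$.} Suppose that $\zeta_2/\zeta_1$ is not real, and fix $m_2$. By~\eqref{eq:G}, the points $G(\bmm)$ move strictly monotonically with $m_1$ along a line that misses the origin. So a branch of $\arg G$ is strictly monotone in $m_1$, with values in an open interval of length $\pi$. Its second differences lie in $(-\pi,\pi)$, and by~\eqref{eq:affine} they are multiples of $2\pi$. Hence they vanish. But a nonconstant affine function on $\bbZ$ is unbounded, a contradiction.

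Suppose that $\zeta_2=\zeta_1$. The sign of $x^{(2)}_p-x^{(1)}_{p'}$ is monotone in each of $p$ and $p'$. By~\eqref{eq:affine} it is also $2$-periodic in each, so it is constant. However, $x^{(j)}_{-1}=1/x^{(j)}_0$ shows that the signs at $(0,0)$ and $(-1,-1)$ are opposite. This contradiction leaves only $\zeta_2=-\zeta_1$.

Finally, if $r\ge3$, then the three points $c^{(j)}_1/|c^{(j)}_1|$, $j=1,2,3$, would be pairwise antipodal, which is impossible.
\end{proof}

\begin{remark}
The parity condition in Theorem~\ref{thm:polya}\textit{(i)} cannot be dropped. Take the system of type $(2,0)$ with weights $e^{t_1\cos\theta}$ and $e^{t_2\cos\theta}$, $0<t_1<t_2$, and the index $\bn=(2,1)$, $\bmm=(-1,0)$. Then $\tau$ is a positive multiple of $c^{(2)}_2/c^{(2)}_1-c^{(1)}_1/c^{(1)}_0$. This is negative when $t_2$ is close to $t_1$. It is positive for large $t_2$, since then $c^{(2)}_2/c^{(2)}_1$ is close to $1$. So it vanishes in between.
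\end{remark}

\begin{remark}
We do not know whether the zeros of $\Phi_\bn$ lie in the unit disc for every P\'olya pair. For $r\ge3$, Theorem~\ref{thm:positive} shows that a perfect class beyond the one in Theorem~\ref{thm:gauss} cannot come from positivity of the recurrence coefficients.
\end{remark}

\end{document}
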